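\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\begin{document}

\title{An exact bound between the ordinary and uniform orders of Diophantine approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

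\begin{abstract}
A. Marnat and N. Moshchevitin found the optimal inequality between the ordinary and uniform exponents of approximation to $n$ real numbers. We prove an exact form of their theorem, in which exponents are replaced by regularly varying functions and only a factor $1+o(1)$ is neglected. We obtain an inequality with the best constant, together with a converse, for simultaneous approximation and for one linear form, in every dimension and for every norm. The constant is the largest determinant of $n$ unit vectors. For the maximum norm it is Hadamard's maximal determinant.
\end{abstract}

\section{Introduction}

V. Jarn\'ik \cite{J} discovered that a point which is well approximated at every scale must be approximated much better at some scales. In terms of exponents, the optimal form of this principle was conjectured by W. M. Schmidt and L. Summerer \cite{SS} and proved by A. Marnat and N. Moshchevitin \cite{MM}. Exponents do not see constant or logarithmic factors. The purpose of this paper is to find the relation between the two orders of approximation themselves. It is given in Theorem \ref{main}.

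We fix an integer $n\ge2$ and a norm $|\cdot|$ on $\R^n$. A point $\bt\in\R^n$ is \emph{totally irrational} if $1,\theta_1,\dots,\theta_n$ are linearly independent over $\Q$. Its irrationality measure functions are
\[
\psi(t)=\min_{q\in\Z,\ 1\le q\le t}\ \min_{\bp\in\Z^n}|q\bt-\bp|,
\qquad
\varphi(t)=\min_{\bq\in\Z^n,\ 0<|\bq|\le t}\|\bq\cdot\bt\|,
\]
where $\|\cdot\|$ is the distance to the nearest integer. The ordinary and uniform exponents $\lambda$ and $\hat\lambda$ are the upper and lower limits of $-\log\psi(t)/\log t$. The exponents $\omega$ and $\hat\omega$ are defined from $\varphi$ in the same way. Put
\begin{equation}\label{kappa}
\kappa(\alpha,g)=g^{n-1}-\alpha(1+g+\dots+g^{n-1}),\qquad
\kappa^*(\alpha,g)=1+g+\dots+g^{n-1}-\alpha .
\end{equation}
Let $G(n,\alpha)$ and $G^*(n,\alpha)$ be the positive roots of these polynomials in $g$, for $1/n\le\alpha<1$ and $\alpha\ge n$ respectively. The main theorem of \cite{MM} says that
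\begin{equation}\label{mm}
\lambda/\hat\lambda\ge G(n,\hat\lambda)\qquad\text{and}\qquad \omega/\hat\omega\ge G^*(n,\hat\omega)
\end{equation}
for totally irrational points, and that every pair of exponents allowed by either inequality occurs. The case $n=2$ is due to Jarn\'ik \cite{J} and M. Laurent \cite{L}, and the case $n=3$ to Moshchevitin \cite{M} and to Schmidt and Summerer \cite{SS}. M. Rivard-Cooke \cite{RC} gave another proof of \eqref{mm} by parametric geometry of numbers; see also \cite{RR}.

The closest work to ours is by N. A. V. Nguyen, A. Po\"els and D. Roy \cite{NPR}. They enclose $\psi$ between two functions and introduce, up to notation and a constant factor, the product $K$ in \eqref{K} below. Under monotonicity assumptions they show that it is bounded below by a positive constant, even if the approximations are restricted to a subset of $\Z^{n+1}$. In the other direction, Roy's theorem \cite{Roy} produces points whose successive minima are prescribed up to bounded factors. Neither result locates the exact threshold. There are also constructions which prescribe one order exactly: see \cite{GM,BS} for the ordinary order and \cite{Sch} for the uniform order.

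We need some notation. A positive continuous function $\Phi$ is \emph{regularly varying of index $\phi$} if $\Phi(ct)/\Phi(t)\to c^\phi$ as $t\to\infty$, for every $c>0$. We call a pair $(f,F)$ \emph{admissible} if $f$ and $F$ are strictly decreasing and regularly varying of negative indices $-\beta$ and $-\alpha$, and $f=o(F)$. Let $T=F^{-1}\circ f$, and let $T^j$ be its $j$-th iterate. Define
\[
D=\max\{|\det(\bu_1,\dots,\bu_n)| : |\bu_1|\le1,\dots,|\bu_n|\le1\}
\]
and
\begin{equation}\label{K}
K(t)=D\cdot T^{n-1}(t)\prod_{j=0}^{n-1}F(T^j(t)),\qquad
K^*(t)=D\cdot F(t)\prod_{j=0}^{n-1}T^j(t).
\end{equation}

\begin{thm}\label{main}
Let $(f,F)$ be an admissible pair.
\begin{enumerate}
\item[(i)] If some totally irrational $\bt\in\R^n$ satisfies
\begin{equation}\label{hyp}
\liminf_{t\to\infty}\frac{\psi(t)}{f(t)}\ge1\qquad\text{and}\qquad\limsup_{t\to\infty}\frac{\psi(t)}{F(t)}\le1,
\end{equation}
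then $\limsup_{t\to\infty}K(t)\ge1$.
\item[(ii)] Conversely, suppose that $F(t)=o(t^{-1/n})$ and that $K(t)$ tends to a limit in $[1,\infty]$. Then some totally irrational $\bt\in\R^n$ satisfies both relations in \eqref{hyp} with equality.
\end{enumerate}
Both statements remain true when $\psi$, $K$, $t^{-1/n}$ are replaced by $\varphi$, $K^*$, $t^{-n}$.
\end{thm}

The assumption on $F$ in (ii) means that we look for singular points. For such points the theorem is a necessary and sufficient condition whenever $K$ has a limit in $[0,\infty]$. We make no claim of this kind when $K$ oscillates.

For the Euclidean norm, $D=1$. For the maximum norm, which is the one used in \cite{MM}, $D$ is the largest determinant of an $n\times n$ matrix with entries $\pm1$. It equals $2,4,16,48$ for $n=2,3,4,5$, and it equals $n^{n/2}$ exactly when there is a Hadamard matrix of order $n$.

The indices of $K$ and $K^*$ are $\kappa(\alpha,\beta/\alpha)$ and $\kappa^*(\alpha,\beta/\alpha)$. Hence (i) contains \eqref{mm}, and (ii) contains the existence statement of \cite{MM} for finite exponents. For $F(t)=At^{-\alpha}$ and $f(t)=Bt^{-\beta}$, the functions $K$ and $K^*$ are monomials. When they are constant, we evaluate them at the fixed point $(B/A)^{1/(\beta-\alpha)}$ of $T$. This gives the following description.

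\begin{cor}
Let $\beta>\alpha$ and $A,B>0$. If $1/n<\alpha<1$, a totally irrational point with
\[
\limsup_{t\to\infty}t^\alpha\psi(t)=A\qquad\text{and}\qquad\liminf_{t\to\infty}t^\beta\psi(t)=B
\]
exists if and only if either $\beta/\alpha>G(n,\alpha)$, or
\[
\beta/\alpha=G(n,\alpha)\quad\text{and}\quad B^{n\alpha-1}\le D^{\beta-\alpha}A^{n\beta-1}.
\]
If $\alpha>n$, a point with the same properties for $\varphi$ exists if and only if either $\beta/\alpha>G^*(n,\alpha)$, or
\[
\beta/\alpha=G^*(n,\alpha)\quad\text{and}\quad B^{\alpha-n}\le D^{\beta-\alpha}A^{\beta-n}.
\]
\end{cor}

Theorem \ref{main} also applies at Dirichlet's exponent, where \eqref{mm} says nothing. For example, let $w>u>0$. One can have $\limsup t(\log t)^u\psi(t)^n=A$ and $\liminf t(\log t)^w\psi(t)^n=B$ at a totally irrational point if and only if either $w>\frac{n+1}{n-1}u$, or $w=\frac{n+1}{n-1}u$ and $B^{n-1}\le D^2A^{n+1}$. The same method shows how badly approximable a point with a small Dirichlet constant can be.

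\begin{thm}\label{bad}
Let $c(\bt)$ and $\hat c(\bt)$ be the lower and upper limits of $t\psi(t)^n$. As $A\to0$,
\[
\sup\{c(\bt):\bt\text{ is totally irrational and }\hat c(\bt)\le A\}\sim\big(D^2A^{n+1}\big)^{1/(n-1)}.
\]
The same holds with $t^n\varphi(t)$ in place of $t\psi(t)^n$.
\end{thm}

As in \cite{MM,NPR}, the inequality comes from an induction over heights of rational subspaces containing best approximation vectors. The new ingredient is a height adapted to the norm, for which one step of the induction loses no constant. The converse is proved by a direct construction.

Section \ref{tools} collects the tools, and Section \ref{ex} illustrates them in low dimension. Part (i) of Theorem \ref{main} is proved in Section \ref{any} for simultaneous approximation and in Section \ref{lf} for one linear form. Part (ii) is proved in Section \ref{constr}, and Theorem \ref{bad} in Section \ref{last}.

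\section{Main tools}\label{tools}

\subsection{About the functions $K$ and $K^*$}

We write $u\lesssim v$ for $u\le(1+o(1))v$, and $u\ll v$ for $u=O(v)$. Regular variation at $0$ is defined as at $\infty$. We use the following standard facts \cite[\S1.5]{BGT}. Regular variation is preserved by products, powers, maxima and compositions, and by inversion of strictly monotone functions of non-zero index. The index of $\Phi$ is the limit of $\log\Phi(x)/\log x$. If it is positive, and $u,v$ both tend to the point at which $\Phi$ varies regularly, then Potter's bounds give
\begin{equation}\label{potter}
u\lesssim v\ \Longrightarrow\ \Phi(u)\lesssim\Phi(v),\qquad u=o(v)\ \Longrightarrow\ \Phi(u)=o(\Phi(v)).
\end{equation}
For a negative index we apply this to $1/\Phi$.

We refer to simultaneous approximation as case (S), and to approximation by one linear form as case (L). The following table defines two functions $E$ and $S$. It also fixes the meaning of all limits in the real variable $x$ and in the integer indices $k,l$.
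\[
\begin{array}{c|cccc}
\text{(S)}& E=F & S=F^{-1}\circ f & x\to\infty & k,l\to+\infty\\[2pt]
\text{(L)}& E=F^{-1} & S=F\circ f^{-1} & x\to0 & k,l\to-\infty
\end{array}
\]
In both cases $E$ decreases and has an index $-a<0$, while $S$ increases and has an index $\gamma>0$. The condition $f=o(F)$ gives $S(x)/x\to\infty$. Put
\begin{equation}\label{Phi}
\Phi_0(x)=xE(x),\qquad \Phi_{j+1}(x)=E(x)\,\Phi_j(S(x)),\qquad \Psi_j=\Phi_0/\Phi_j .
\end{equation}
In case (S) we have $D\Phi_{n-1}=K$. In case (L) the identity $S\circ F\circ T=F$ gives $D\Phi_{n-1}(F(T^{n-1}(t)))=K^*(t)$. So in both cases Theorem \ref{main} is a statement about $D\Phi_{n-1}$. We call the pair $(f,F)$ \emph{critical} if $\Phi_{n-1}$ has index $0$.

\begin{lem}\label{index}
For a critical pair, $\Phi_0,\dots,\Phi_{n-2}$ and $\Psi_1,\dots,\Psi_{n-1}$ have positive indices.
\end{lem}

\begin{proof}
The indices $\phi_j$ of $\Phi_j$ satisfy $\phi_{j+1}=\gamma\phi_j-a$. Hence the differences $\phi_j-\phi_{j+1}$ all have the same sign. Since $\phi_{n-1}=0$ and $\phi_{n-2}=a/\gamma$, we get $\phi_0>\dots>\phi_{n-1}=0$.
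\end{proof}

\subsection{Sequences of best approximations}

Let $\bt$ be totally irrational. We attach to it a lattice $\cL\subset\R\times\R^n$ of covolume $1$. It consists of the points $(q,q\bt-\bp)$ in case (S), and of the points $(\bq\cdot\bt-p,\bq)$ in case (L), with integer $q,\bp,\bq,p$. The jumps of the irrationality measure function give best approximation vectors $\bz_k=(x_k,\by_k)\in\cL$. We number them by positive integers in case (S) and by negative integers in case (L), so that always
\[
0<x_k<x_{k+1},\qquad |\by_k|>|\by_{k+1}|.
\]
In particular $\bz_k$ and $\bz_{k+1}$ are linearly independent. In case (S) we have $\psi(t)=|\by_k|$ for $x_k\le t<x_{k+1}$. In case (L) we have $\varphi(t)=x_k$ for $|\by_k|\le t<|\by_{k-1}|$. Put
\[
\delta_k=|x_k\by_{k+1}-x_{k+1}\by_k|,\qquad \rho_k=1+x_k/x_{k+1}\in(1,2).
\]

\begin{lem}\label{gap}
Assume \eqref{hyp}, with $\varphi$ in place of $\psi$ in case (L). Then
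\begin{equation}\label{delta}
\delta_k\lesssim\rho_k\Phi_0(x_{k+1}),\qquad x_{k+1}\lesssim S(x_k).
\end{equation}
Moreover, every regularly varying $\Phi$ of positive index satisfies
\begin{equation}\label{absorb}
\rho_k\Phi(x_{k+1})\lesssim\Phi(S(x_k)).
\end{equation}
\end{lem}

\begin{proof}
In case (S) the assumption gives $f(x_k)\lesssim|\by_k|\lesssim F(x_{k+1})$. In case (L) it gives $f(|\by_k|)\lesssim x_k$ and $x_{k+1}\lesssim F(|\by_k|)$. By \eqref{potter}, in both cases $|\by_k|\lesssim E(x_{k+1})$ and $x_{k+1}\lesssim S(x_k)$. As $\delta_k\le\rho_kx_{k+1}|\by_k|$, we obtain \eqref{delta}.

Along the indices with $x_{k+1}^2\ge x_kS(x_k)$ we have $\rho_k\to1$. Along the other indices we have $x_{k+1}=o(S(x_k))$. Either way, \eqref{absorb} follows from \eqref{potter}.
\end{proof}

\subsection{Key lemma}

A subspace $V\subset\R\times\R^n$ is \emph{rational} if it is spanned by points of $\cL$. Given a basis $\bw_0,\dots,\bw_m$ of $V\cap\cL$, we define the \emph{height} of $V$ by
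\[
H(V)=\max_{|\bu_{m+1}|,\dots,|\bu_n|\le1}\big|\det\big(\bw_0,\dots,\bw_m,(0,\bu_{m+1}),\dots,(0,\bu_n)\big)\big|.
\]
It does not depend on the basis. The whole space has height $1$, and $H(\R\bz_k)\le Dx_k$.

\begin{lem}\label{key}
Let $\bz=(x,\by)\in\cL$ with $x>0$. If $V$ is a rational subspace containing $\bz$, and $\bz'=(x',\by')\in\cL\setminus V$, then
\begin{equation}\label{keyineq}
x\,H(V+\R\bz')\le|x\by'-x'\by|\,H(V).
\end{equation}
Furthermore, the heights of all rational subspaces containing $\bz$ have a positive lower bound.
\end{lem}

\begin{proof}
The vectors $\bw_0,\dots,\bw_m,\bz'$ generate a subgroup of finite index in $(V+\R\bz')\cap\cL$. Using them in place of a basis can only increase the maximum which defines $H(V+\R\bz')$. Since $\bz\in V$, the determinants do not change when $\bz'$ is replaced by
\[
\bz'-\frac{x'}{x}\bz=\Big(0,\frac{x\by'-x'\by}{x}\Big).
\]
This proves \eqref{keyineq}. Now fix a basis of $\cL$. A proper subspace $V$ misses one of its vectors, which we take as $\bz'$. At most $n$ such applications of \eqref{keyineq} lead from $V$ to the whole space, and the last assertion follows.
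\end{proof}

\section{Examples: simultaneous approximation to two and three numbers}\label{ex}

This section is only an illustration. Assume \eqref{hyp} for a critical pair. Let $n=2$, and let $\bz_{l-1},\bz_l,\bz_{l+1}$ be linearly independent. Two applications of Lemma \ref{key} lead from the line $\R\bz_l$ to the whole space. With Lemma \ref{gap} they give
\[
1\le Dx_l\cdot\frac{\delta_{l-1}}{x_l}\cdot\frac{\delta_l}{x_l}\lesssim\rho_{l-1}DF(x_l)\Phi_0(T(x_l))=\rho_{l-1}K(x_l).
\]
This is the required bound apart from the factor $\rho_{l-1}$, which we remove in Section \ref{pfi}.

For $n=3$, four consecutive best approximations need not be independent. We therefore start from the whole space and go down. The sequence $(\bz_l)$ eventually leaves any rational hyperplane through $\bz_k$. Lemma \ref{key}, applied at that moment, shows that the hyperplane has height $\gtrsim x_k/\Phi_0(T(x_k))$. The same argument then shows that planes through $\bz_k$ have height $\gtrsim x_k/\Phi_1(T(x_k))$. A last step, for the line $\R\bz_k$, gives $\rho_kK(x_{k+1})\gtrsim1$.

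\section{Arbitrary dimension}\label{any}

In this section we consider case (S). We use twice the following fact:
\begin{equation}\label{span}
\text{no proper rational subspace contains $\bz_k$ for all large $k$.}
\end{equation}
Indeed, such a subspace would contain $(1,\boldsymbol0)=\lim\bz_k/x_k$. Then $(1,\bt)$ would lie in a proper subspace of $\R^{n+1}$ defined over $\Q$.

\subsection{A lemma on heights}

\begin{lem}\label{ind}
Assume \eqref{hyp} for a critical pair, and let $0\le j\le n-1$. The following estimates hold uniformly in the rational subspace $V$.
\begin{enumerate}
\item[$(a_j)$] If $V$ has codimension $j$ and contains $\bz_k$, then $H(V)\gtrsim\Psi_j(x_k)$.
\item[$(b_j)$] If $V$ has codimension $j+1$ and contains $\bz_l$ but not $\bz_{l+1}$, then
\[
H(V)\gtrsim\frac{x_l}{\rho_l\,\Phi_j(x_{l+1})}.
\]
\end{enumerate}
\end{lem}

We deduce the inequality from this lemma first, and prove the lemma in Section \ref{pfind}.

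\subsection{Proof of Theorem \ref{main} (i)}\label{pfi}

Suppose that the pair is critical and, for a contradiction, that $\limsup D\Phi_{n-1}<1$. Applying $(b_{n-1})$ to the line $\R\bz_l$, we get
\begin{equation}\label{almost}
\rho_l\,D\Phi_{n-1}(x_{l+1})\gtrsim1.
\end{equation}
So it suffices to find a subsequence along which $\rho_l\to1$.

Let $V_l$ be the plane spanned by $\bz_{l-1}$ and $\bz_l$. By \eqref{keyineq} and \eqref{delta},
\begin{equation}\label{plane}
H(V_l)\le D\delta_{l-1}\lesssim2D\Phi_0(x_l).
\end{equation}
By \eqref{span}, there are infinitely many $l$ with $\bz_{l+1}\notin V_l$. For these $l$, the estimates $(b_{n-2})$ and \eqref{plane} give $1\lesssim4DE(x_l)\Phi_{n-2}(x_{l+1})$. We multiply by $\Phi_{n-2}(S(x_l))$ and use \eqref{Phi}:
\begin{equation}\label{jump}
\Phi_{n-2}(S(x_l))\lesssim4D\Phi_{n-1}(x_l)\,\Phi_{n-2}(x_{l+1})\lesssim4\Phi_{n-2}(x_{l+1}).
\end{equation}
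Since $\Phi_{n-2}$ has positive index, \eqref{potter} shows that $x_{l+1}\gg S(x_l)$ for these $l$. Hence $\rho_l\to1$ along them. This settles the critical case.

If $K$ has positive index, then $K\to\infty$ and there is nothing to prove. Suppose that the index $\kappa(\alpha,\beta/\alpha)$ is negative. Choose $\beta'>\beta$ with $\kappa(\alpha,\beta'/\alpha)<0$. As $\kappa(\alpha',\beta'/\alpha')>0$ for small $\alpha'>0$, this expression vanishes for some $\alpha'\in(0,\alpha)$. For every $A>0$ the pair $(At^{-\beta'},At^{-\alpha'})$ is then critical, and $\bt$ satisfies \eqref{hyp} for it. Its function $K$ is the constant $DA^n$. For small $A$ this contradicts the critical case.\qed

\subsection{Proof of Lemma \ref{ind}}\label{pfind}

Statement $(a_0)$ holds because $\Psi_0=1$. Assume $(a_j)$ and let $V$ be as in $(b_j)$. The subspace $V+\R\bz_{l+1}$ has codimension $j$ and contains $\bz_{l+1}$. By \eqref{keyineq} and \eqref{delta},
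\[
H(V)\ge\frac{x_l}{\delta_l}H(V+\R\bz_{l+1})\gtrsim\frac{x_l\,\Psi_j(x_{l+1})}{\rho_l\,\Phi_0(x_{l+1})}=\frac{x_l}{\rho_l\,\Phi_j(x_{l+1})}.
\]
This is $(b_j)$.

Now assume $(b_j)$ with $j\le n-2$. Let $V$ have codimension $j+1$ and contain $\bz_k$. By \eqref{span}, there is $l\ge k$ with $\bz_l\in V$ and $\bz_{l+1}\notin V$. The functions $\Phi_j$ and $\Psi_{j+1}$ have positive indices by Lemma \ref{index}. So $(b_j)$, \eqref{absorb} and \eqref{potter} give
\begin{equation}\label{step}
H(V)\gtrsim\frac{x_l}{\Phi_j(S(x_l))}=\Psi_{j+1}(x_l)\gtrsim\Psi_{j+1}(x_k),
\end{equation}
uniformly in $l\ge k$. This is $(a_{j+1})$.\qed

\section{Approximation by one linear form}\label{lf}

In case (L) the best approximations may lie in a proper subspace, and \eqref{span} is not available. We show how to replace its two uses in Section \ref{any}. Recall that now $k\to-\infty$ and $x_k\to0$.

The first use is in the proof of $(a_{j+1})$. Given $\varepsilon>0$, fix $k_1$ so far out that \eqref{step} yields $H(V)\ge(1-\varepsilon)\Psi_{j+1}(x_k)$ whenever $k\le l<k_1$, $\bz_l\in V$ and $\bz_{l+1}\notin V$. Let $V$ have codimension $j+1$ and contain $\bz_k$, where $k<k_1$. If $\bz_{k_1}\notin V$, such an $l$ exists. If $\bz_{k_1}\in V$, then by Lemma \ref{key} the height $H(V)$ exceeds a positive constant independent of $V$ and $k$. This constant exceeds $\Psi_{j+1}(x_k)$ when $|k|$ is large, because $\Psi_{j+1}$ has positive index and $x_k\to0$. Thus Lemma \ref{ind} holds in case (L).

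The second use is to find infinitely many $l$ with $\bz_{l+1}\notin V_l$. If there were only finitely many, $V_l$ would be a fixed plane for large $|l|$. Its height is positive by Lemma \ref{key}. This contradicts \eqref{plane}, since $\Phi_0(x_l)\to0$.

The rest of the critical case is unchanged. In the reduction to this case we use $\kappa^*$ instead of $\kappa$, and the auxiliary pair has $K^*=DA$. This proves Theorem \ref{main} (i) for $\varphi$.\qed

\section{Construction of points with given orders}\label{constr}

We now prove Theorem \ref{main} (ii). The point $\bt$ will be a limit of rational points whose associated lattices have a prescribed shape.

\subsection{Lattices attached to a rational point}

For $\br\in\Q^n$ with least common denominator $q$, put
\[
\Lambda(\br)=\Z^n+\Z\br,\qquad\Gamma(\br)=\{\bq\in\Z^n:\bq\cdot\br\in\Z\}.
\]
These lattices are dual to each other, with covolumes $1/q$ and $q$. The first is the Farey lattice of Y. Cheung and N. Chevallier \cite{CC}, who also build singular vectors by moving along its primitive vectors, as in the next lemma.

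\begin{lem}\label{stepS}
Let $\bv$ be a primitive vector of $\Lambda(\br)$ and let $Q>0$. There is an integer $q'\in[Q,Q+q)$ such that $\br'=\br+\bv/q'$ has denominator $q'$. The lattices $\Lambda(\br)$ and $\Lambda(\br')$ have the same image in $\R^n/\R\bv$, and $\Lambda(\br')\cap\R\bv$ is generated by $(q/q')\bv$.
\end{lem}

\begin{proof}
Write $\bv=\bp-q'\br$ with $(q',\bp)\in\Z^{n+1}$. We may change $q'$ by any multiple of $q$, and so place it in $[Q,Q+q)$. Since $\bv$ is primitive, so is $(q',\bp)$. Hence $\br'=\bp/q'$ has denominator $q'$. The images agree because $\br'-\br\in\R\bv$. The last assertion follows by comparing covolumes.
\end{proof}

\begin{lem}\label{stepL}
Let $\bb_1,\dots,\bb_n$ be a basis of $\Gamma(\br)$, and let $\by\in\Z^n$ satisfy $\by\cdot\br\equiv\pm1/q\pmod1$. Let $a_1,\dots,a_n$ be integers such that
\[
\bw_1=\by+a_1\bb_1,\qquad\bw_i=\bb_i+a_i\bb_1\quad(2\le i\le n)
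\]
are linearly independent. Then these vectors form a basis of $\Gamma(\br')$ for a rational point $\br'$, whose denominator $q'$ satisfies
\[
|\bb_1\cdot(\br'-\br)|=1/q',\qquad|\bb_i\cdot(\br'-\br)|=|a_i|/q'\quad(2\le i\le n).
\]
\end{lem}

\begin{proof}
The form $L_{\br}(p,\bq)=\bq\cdot\br-p$ maps $\Z^{n+1}$ onto $q^{-1}\Z$. Its kernel has the basis $\hat\bb_i=(\bb_i\cdot\br,\bb_i)$. Choose an integer vector $\hat\by=(p,\by)$ with $L_{\br}(\hat\by)=\pm1/q$. Then $\hat\by,\hat\bb_1,\dots,\hat\bb_n$ is a basis of $\Z^{n+1}$. Hence so is
\[
\hat\bb_1,\quad\hat\by+a_1\hat\bb_1,\quad\hat\bb_2+a_2\hat\bb_1,\quad\dots,\quad\hat\bb_n+a_n\hat\bb_1.
\]
As the $\bw_i$ are independent, there is a unique $\br'\in\Q^n$ such that $L_{\br'}$ vanishes at the last $n$ of these vectors. They generate its kernel in $\Z^{n+1}$, and $L_{\br'}(\hat\bb_1)$ generates its image. It remains to note that $L_{\br'}(\hat\bb_i)=\bb_i\cdot(\br'-\br)$.
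\end{proof}

The next lemma provides a starting point. The device in its proof goes back to H. Davenport \cite{Dav}.

\begin{lem}\label{start}
Let $\bu_1,\dots,\bu_n$ be a basis of $\R^n$ and let $\varepsilon>0$. There is $\by\in\Z^n$ with the following property. For all sufficiently large $\mu_1,\dots,\mu_n$ there is $\br\in\Q^n$, with denominator $q$, such that $\by\cdot\br\equiv1/q\pmod1$ and $\Gamma(\br)$ has a basis with $|\bb_i/\mu_i-\bu_i|\le\varepsilon$ for all $i$.
\end{lem}

\begin{proof}
We may assume $\varepsilon$ so small that any vectors within $\varepsilon$ of $\bu_1,\dots,\bu_n$ are independent. Choose $M>0$ and $\ba_i\in\Z^n$ with $|\ba_i/M-\bu_i|\le\varepsilon/2$. Choose a basis $\bv_1,\dots,\bv_n$ of $\Z^n$ with $\ba_i\in\Z\bv_1+\dots+\Z\bv_i$, and put $\bv_{n+1}=\boldsymbol0$. The vectors $\bb_i=\lfloor\mu_i/M\rfloor\ba_i+\bv_{i+1}$ satisfy the required inequalities when the $\mu_i$ are large. Let $\Gamma$ be the lattice they generate, and $q$ its index in $\Z^n$.

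Modulo $\Gamma$, each $\bv_{i+1}$ is an integer combination of $\bv_1,\dots,\bv_i$. So $\Z^n/\Gamma$ is generated by $\by=\bv_1$. The homomorphism $\Z^n\to\Q/\Z$ with kernel $\Gamma$ which sends $\by$ to $1/q$ has the form $\bq\mapsto\bq\cdot\br$. This $\br$ is the required point.
\end{proof}

\subsection{Choice of the parameters}\label{param}

Fix a sequence with $X_{k+1}=S(X_k)$, starting from a large $X_0$ in case (S) and going backwards from a small $X_0$ in case (L). Put $Y_k=E(X_k)$. Let $K_\infty\in[1,\infty]$ be the limit of $K$, or of $K^*$. By \eqref{potter} and the assumptions of Theorem \ref{main} (ii),
\begin{equation}\label{XY}
\frac{X_{k+1}}{X_k}\to\infty,\qquad\frac{Y_k}{Y_{k+1}}\to\infty,\qquad X_kY_k^n\to0,\qquad DX_kY_kY_{k-1}\cdots Y_{k-n+1}\to K_\infty.
\end{equation}
We want the $k$-th lattice to have covolume about $1/X_k$ and a shortest vector of length about $Y_k$. The next lemma chooses the lengths of a whole basis.

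\begin{lem}\label{sched}
There are $d\in(0,D]$ and positive numbers $m_{k,1},\dots,m_{k,n}$, defined for large $|k|$, such that
\begin{enumerate}
\item[(M1)] $m_{k,1}=Y_k$ and $dX_k\,m_{k,1}\cdots m_{k,n}\to1$;
\item[(M2)] $m_{k,1}=o(m_{k,i})$ for $i>1$, and $m_{k,i}=o(m_{k,n})$ for $i<n$;
\item[(M3)] the ratios $m_{k,i}/m_{k+1,i+1}$, $1\le i<n$, are either all equal to $1$ or all tend to $\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
If $K_\infty$ is finite, take $d=D/K_\infty$ and $m_{k,i}=Y_{k-i+1}$.

Suppose that $K_\infty=\infty$. Take $d=D$ and define $c_k>0$ by
\[
dX_k\,c_k\prod_{i=0}^{n-2}\min(Y_{k-i},c_k)=1.
\]
Since $Y_k<Y_{k-1}<\cdots$, the solution is
\[
c_k=\max_{0\le j\le n-1}\Big(dX_k\prod_{i=0}^{j-1}Y_{k-i}\Big)^{-1/(n-j)}.
\]
The term $j=0$ and the third limit in \eqref{XY} give $Y_k=o(c_k)$. The $j$-th term, divided by $Y_{k-n+1}$, is at most $(dX_kY_k\cdots Y_{k-n+1})^{-1/(n-j)}$. Hence $c_k=o(Y_{k-n+1})$.

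The formula also shows that $c_k=C(X_k)$ for a regularly varying function $C$. By the two estimates just proved, its index lies between $-a$ and $-a\gamma^{1-n}$, so it is negative. Therefore $c_{k+1}=o(c_k)$. Altogether,
\begin{equation}\label{room}
\frac{\min(Y_{k-1},c_k)}{Y_k}\to\infty,\qquad\frac{\min(Y_{k-n+2},c_k)}{c_{k+1}}\to\infty.
\end{equation}
Choose $s_k\to\infty$ with $s_{k+1}\sim s_k$, so slowly that both ratios in \eqref{room} still tend to $\infty$ after division by $s_k^{n^2}$. Put
\[
m_{k,i}=s_k^{1-i}\min(Y_{k-i+1},c_k)\quad(1\le i<n),\qquad m_{k,n}=s_k^{(n-1)(n-2)/2}c_k.
\]
The powers of $s_k$ cancel in the product, so (M1) holds. The first limit in \eqref{room} gives the first half of (M2). The second half follows, since $m_{k,n}/m_{k,i}\ge s_k$ for $1<i<n$. For $i\le n-2$ the ratio in (M3) is at least $s_{k+1}^i/s_k^{i-1}$, which tends to $\infty$. For $i=n-1$ it tends to $\infty$ by the second limit in \eqref{room}.
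\end{proof}

By continuity, there are unit vectors $\be_1,\dots,\be_n$ with $|\det(\be_1,\dots,\be_n)|=d$. We extend them to a sequence $(\be_k)_{k\in\Z}$ of period $n$. Fix $\varepsilon\in(0,1/4)$ so small that moving each $\be_i$ by at most $3\varepsilon$ multiplies their determinant by a factor in $[1/2,2]$. The \emph{errors at index $k$} of a lattice basis $\bb_1,\dots,\bb_n$ are the numbers
\[
|\bb_i/m_{k,i}-\be_{k-i}|,\qquad1\le i\le n.
\]
We call the basis \emph{$k$-adapted} if they are all at most $2\varepsilon$. The lattice then has covolume $\asymp1/X_k$. Moreover $|\sum t_i\bb_i|\gg\max|t_i|m_{k,i}$ for real $t_i$. So by (M2), $\bb_1$ is a shortest non-zero vector when $|k|$ is large.

In each of the two constructions we pass from a $k$-adapted basis to a basis for the next index, which is $k+1$ in case (S) and $k-1$ in case (L). The step will have the following property, where $\eta_k\to0$ does not depend on the given basis.

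\begin{enumerate}
\item[(P)] One new vector has error at most $\eta_k$. It is attached to $\be_k$ in case (S) and to $\be_{k-1}$ in case (L). The error attached to each other direction grows by at most $\eta_k$.
\end{enumerate}

Thus each error is reset once in every $n$ steps. Suppose that we start with errors at most $\varepsilon$, at an index beyond which $n\eta_k\le\varepsilon$. Then all later bases $\bb_{k,1},\dots,\bb_{k,n}$ are adapted, and their errors tend to $0$. By (M1) we get
\begin{equation}\label{asym}
\bb_{k,1}=Y_k(\be_{k-1}+o(1)),\qquad|\det(\bb_{k,1},\dots,\bb_{k,n})|\sim1/X_k.
\end{equation}

We shall replace the ratios in (M3) by asymptotically equal, pairwise coprime integers. These are either all equal to $1$, or distinct primes provided by the prime number theorem.

\subsection{Simultaneous approximation}\label{cS}

We construct points $\br_k$ such that $\Lambda(\br_k)$ has a $k$-adapted basis. By (M3) we have $m_{k,i}\le Y_{k-i+1}\to0$. To start, take a large multiple $k$ of $n$. Apply Lemma \ref{start} to the basis dual to $\be_{-1},\dots,\be_{-n}$, with $\mu_i=1/m_{k,i}$ and a small enough tolerance. The dual of the resulting basis is a basis of $\Lambda(\br)$ with errors at most $\varepsilon$.

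\paragraph{Inductive step.}
Let $\br_k$ have denominator $q_k$, and let $\bb_1,\dots,\bb_n$ be a $k$-adapted basis of $\Lambda(\br_k)$. Choose pairwise coprime $N_i\sim m_{k,i}/m_{k+1,i+1}$ for $1\le i<n$, and let $N$ be their product. By Cramer's rule, the affine hyperplane $\bb_n+\sum_{i<n}\R\bb_i$ contains a point $\sigma\be_k$ with $\sigma>0$ and $\sigma\asymp m_{k,n}$. Rounding its coordinates and using (M2), we find
\[
\bw\in\bb_n+\sum_{i<n}\Big(\Z+\frac1{N_i}\Big)\bb_i\qquad\text{with}\qquad\bw=\sigma(\be_k+o(1)).
\]
The vector $\bv=N\bw$ is primitive in $\Lambda(\br_k)$. Indeed, its last coordinate is $N$, and its $i$-th coordinate is prime to $N_i$. Modulo $\R\bv$, the lattice is generated by $\bb_1,\dots,\bb_{n-1}$ and $\sum_{i<n}\bb_i/N_i$. By the Chinese remainder theorem, the vectors $\bb_i/N_i$ form a basis of this image.

Apply Lemma \ref{stepS} with $Q=q_k|\bv|/Y_{k+1}$ to obtain $\br_{k+1}$, with denominator $q_{k+1}$. We have $Q/q_k\gg m_{k,n}/Y_{k+1}\to\infty$, so $q_{k+1}\sim Q$. Hence $\Lambda(\br_{k+1})$ has a basis
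\[
\bb_1'=\frac{q_k}{q_{k+1}}\bv=Y_{k+1}(\be_k+o(1)),\qquad\bb'_{i+1}=\frac{\bb_i}{N_i}+t_i\bb_1'\quad(1\le i<n),
\]
with $|t_i|\le1$. Since $Y_{k+1}=o(m_{k+1,i+1})$, property (P) holds.

\paragraph{The limit point.}
By \eqref{asym}, $q_k\sim X_k$. Also $\br_{k+1}-\br_k=\bb_{k+1,1}/q_k$. So by \eqref{XY} the points $\br_k$ converge to a point $\bt$, and
\begin{equation}\label{err}
q_k(\bt-\br_k)=Y_{k+1}(\be_k+o(1)).
\end{equation}
Suppose that $\ba\in\Z^n$ and $\ba\cdot\bt\in\Z$. The scalar product of $\ba$ with \eqref{err} is an integer tending to $0$, so it vanishes for large $k$. Any $n$ consecutive vectors \eqref{err} are eventually independent. Hence $\ba=\boldsymbol0$, and $\bt$ is totally irrational.

If $1\le q<q_{k+1}$ and $\bp\in\Z^n$, then $q\br_{k+1}-\bp$ is a non-zero vector of $\Lambda(\br_{k+1})$. Therefore
\[
|q\bt-\bp|\ge|\bb_{k+1,1}|-q_{k+1}|\bt-\br_{k+1}|=(1+o(1))Y_{k+1}.
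\]
Together with \eqref{err}, this shows that
\[
\psi(t)\sim Y_{k+1}=f(X_k)=F(X_{k+1})\qquad\text{uniformly for }q_k\le t<q_{k+1}.
\]
Now $f$ and $F$ decrease, $f(q_k)\sim f(X_k)$ and $F(q_{k+1})\sim F(X_{k+1})$. So both relations in \eqref{hyp} hold with equality.\qed

\subsection{Approximation by one linear form}\label{cL}

We construct points $\br_k$, with denominators $q_k$, such that $\Gamma(\br_k)$ has a $k$-adapted basis. We also keep a vector $\by\in\Z^n$ with
\begin{equation}\label{y}
|\by|\le Y_k,\qquad\by\cdot\br_k\equiv\pm1/q_k\pmod1.
\end{equation}
Here $m_{k,i}\ge Y_k\to\infty$. So Lemma \ref{start}, with $\bu_i=\be_{-i}$ and $\mu_i=m_{k,i}$, provides a start at any sufficiently negative multiple $k$ of $n$.

\paragraph{Inductive step.}
Let $\bb_1,\dots,\bb_n$ be a $k$-adapted basis of $\Gamma(\br_k)$. Choose pairwise coprime $N_i\sim m_{k-1,i-1}/m_{k,i}$ for $2\le i\le n$, and let $N$ be their product. Put
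\[
\bb'_{i-1}=N_i\bb_i+\by\qquad(2\le i\le n).
\]
Since $|\by|=o(Y_{k-1})$, the error of $\bb'_{i-1}$ at index $k-1$ exceeds that of $\bb_i$ by at most $o(1)$. Let $\Pi$ be the hyperplane spanned by $\bb_1',\dots,\bb'_{n-1}$. By Cramer's rule there is a positive $\sigma\asymp m_{k-1,n}/Y_k$ such that
\begin{equation}\label{target}
m_{k-1,n}\be_{k-1}\in\by/N+\sigma\bb_1+\Pi.
\end{equation}
Let $h=\lfloor\sigma\rfloor$ and
\[
\bw_1=\by+hN\bb_1,\qquad\bw_i=\bb_i-\frac{hN}{N_i}\bb_1\quad(2\le i\le n).
\]
Then $\bb'_{i-1}=\bw_1+N_i\bw_i$. By \eqref{target}, $\bw_1/N$ is congruent modulo $\Pi$ to $m_{k-1,n}\be_{k-1}+O(Y_k)$, which is not in $\Pi$. So the $\bw_i$ are independent. By Lemma \ref{stepL} they form a basis of $\Gamma(\br_{k-1})$ for a point $\br_{k-1}$, and $\bb_1$ satisfies \eqref{y} at index $k-1$.

Consider the linear form $\chi$ with $\chi(\bw_1)=N$ and $\chi(\bw_i)=-N/N_i$ for $i\ge2$. Its kernel is $\Pi$. As the $N_i$ are pairwise coprime, $\chi$ maps $\Gamma(\br_{k-1})$ onto $\Z$. For the same reason, an integer combination $\sum t_i\bw_i$ lies in $\Pi$ only if $N_i$ divides $t_i$ for all $i\ge2$. Hence $\bb'_1,\dots,\bb'_{n-1}$ generate $\Gamma(\br_{k-1})\cap\Pi$. The affine hyperplane $\chi^{-1}(1)=\bw_1/N+\Pi$ contains lattice points, and any of them completes these vectors to a basis. By \eqref{target} and (M2), we can choose one of the form
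\[
\bb_n'=m_{k-1,n}\be_{k-1}+O\Big(Y_k+\max_{i<n}m_{k-1,i}\Big)=m_{k-1,n}(\be_{k-1}+o(1)).
\]
Thus property (P) holds.

\paragraph{The limit point.}
By \eqref{asym}, $1/q_k\sim X_k$. In the step above, (M1) gives $hN\asymp X_k/X_{k-1}$. So by Lemma \ref{stepL}, the scalar product of $\br_{k-1}-\br_k$ with $\bb_i$ is $O(X_{k-1})$ for $i=1$ and $O(X_k)$ for $i\ge2$. Since the basis is adapted,
\[
|\br_{k-1}-\br_k|\ll\frac{X_{k-1}}{Y_k}+\max_{i\ge2}\frac{X_k}{m_{k,i}}=o\Big(\frac{X_k}{Y_k}\Big).
\]
Hence the points $\br_k$ converge to a point $\bt$, and $|\bt-\br_k|=o(X_k/Y_k)$.

Let $\bq\in\Z^n$ with $0<|\bq|<|\bb_{k,1}|$. Then $\bq\notin\Gamma(\br_k)$, so $\|\bq\cdot\br_k\|\ge1/q_k$. Equality holds for $\bq=\bb_{k+1,1}$. Replacing $\br_k$ by $\bt$ changes these quantities by $o(X_k)$. Therefore
\[
\varphi(t)\sim X_k=f(Y_{k+1})=F(Y_k)\qquad\text{uniformly for }|\bb_{k+1,1}|\le t<|\bb_{k,1}|.
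\]
In particular $\varphi$ never vanishes, so $\bt$ is totally irrational. As $|\bb_{k,1}|\sim Y_k$, we get $\liminf\varphi/f=\limsup\varphi/F=1$. The proof of Theorem \ref{main} is complete.\qed

\section{Proof of Theorem \ref{bad}}\label{last}

Let $\tau>1$. In both cases, the conditions $\hat c(\bt)\le A$ and $c(\bt)\ge A/\tau$ are the hypothesis \eqref{hyp} for a pair with
\[
E(x)=(A/x)^{1/n},\qquad S(x)=\tau x.
\]
Then $\Phi_j$ is a constant multiple of $x^{\phi_j}$ with $\phi_j=(n-1-j)/n$, and $D\Phi_{n-1}$ is the constant $K_0=DA\tau^{(n-1)/2}$. This pair is not admissible, because $S(x)/x$ does not tend to $\infty$. We follow the effect of this on the proofs.

\paragraph{Upper bound.}
Fix $K_0\in(0,1)$ and define $\tau$ accordingly, so that $\tau\to\infty$ as $A\to0$. Suppose that a totally irrational $\bt$ satisfies both conditions. The estimates \eqref{delta} still hold. For $j\le n-2$ the function $(1+1/u)u^{\phi_j}$ is convex in $\log u$. So if $\tau\ge2^n$, its maximum on $[1,\tau]$ is at $u=\tau$. Hence \eqref{absorb} holds for $\Phi_j$ with an extra factor $1+1/\tau$ on the right. Consequently $(a_j)$ and $(b_j)$ hold with an extra factor $(1+1/\tau)^{-j}$.

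Now \eqref{almost} becomes $\rho_lK_0\gtrsim(1+1/\tau)^{1-n}$. Likewise \eqref{jump} gives $(\tau x_l)^{1/n}\lesssim2^nx_{l+1}^{1/n}$ for infinitely many $l$, and for these $\rho_l=1+O(1/\tau)$. Thus $K_0\ge1-O(1/\tau)$, with a constant depending only on $n$. This is false for small $A$. So the supremum in the theorem is at most
\[
A/\tau=K_0^{-2/(n-1)}\big(D^2A^{n+1}\big)^{1/(n-1)}
\]
for small $A$, and $K_0$ may be taken arbitrarily close to $1$.

\paragraph{Lower bound.}
Define $\tau$ by $K_0=1$. Run the constructions of Sections \ref{cS} and \ref{cL} with
\[
X_k=\tau^k,\qquad Y_k=E(X_k),\qquad d=D,\qquad m_{k,i}=Y_{k-i+1},\qquad N_i=1.
\]
The product in (M1) is now exactly $1$. Every other $o(1)$ in those constructions comes from a ratio in (M2), or from a ratio $X_k/X_{k+1}$ or $Y_{k+1}/Y_k$. Each of these is at most $\tau^{-1/n}$, and the implied constants depend only on $n$ and the norm. In particular $\eta_k=O(\tau^{-1/n})$. So for small $A$ the induction goes through, and after $n$ steps all errors are $O(\tau^{-1/n})$. We obtain a totally irrational $\bt$ with
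\[
\hat c(\bt)=A\big(1+O(\tau^{-1/n})\big),\qquad c(\bt)=\frac A\tau\big(1+O(\tau^{-1/n})\big).
\]
It remains to apply this with $(1-\zeta)A$ in place of $A$, where $\zeta>0$ is fixed and arbitrarily small.\qed

\end{document}
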